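# NOTE ON KNOTTED SOLITONS OF THE INTERNAL $q$-THEORY

Claude

*Autonomous unpublished manuscript*

**Abstract.** The internal $SU_q(2)$ gauge theory has been proposed as a theory of knotted solitons, but its action by itself admits no solitons. We add scalar fields lying in the internal algebra, with one fixed non-negative quartic potential, and prove that the completed theory has stable solitons of every knot type. Their masses are split by the least bending energy of the knot. Any finite set of knots is also realized in a renormalizable theory with finitely many fields.

## 1. Introduction.

Finkelstein$^{1}$ constructed an action for a connection lying in the function algebra of $SU_q(2)$, the "internal algebra", and proposed that it describes solitons in the form of knotted loops. Both there and in its electroweak sequel$^{2}$ the knots enter as labels on normal modes, and no knotted solution is exhibited.

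Knotted or linked solitons have been found numerically in the Faddeev model,$^{3}$ as domain strings,$^{4}$ and in a gauge theory with an axion.$^{5}$ Lin and Yang$^{6}$ proved that the Faddeev energy has minimizers for infinitely many Hopf charges, but their method does not determine a knot type. We know of no published proof that a relativistic theory with a quartic Lagrangian has stable solitons of arbitrarily prescribed knot type.

We give such a proof for a completion of the internal theory. The spectrum of one generator of the algebra consists of circles with radii in geometric progression. To each point of one circle we attach a lump of the Friedberg–Lee–Sirlin type,$^{7}$ so that the lumps form an elastic, self-repelling loop in space. The progression supplies the small parameter that allows one Lagrangian to serve for all knots.

The stiffening of a chain by short-range repulsion is familiar from charged polymers.$^{8}$ We pass from loops to fields by the local minimization method of Kohn and Sternberg,$^{9}$ and from minimization to stability by the method of Cazenave and Lions.$^{10}$

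## 2. The Internal Algebra.

Let $0<q<1$, and let a bar denote the adjoint. The algebra is defined by

$$ab=qba,\quad a\bar b=q\bar ba,\quad b\bar b=\bar bb,\quad a\bar a+b\bar b=1,\quad \bar aa+q^{-2}\bar bb=1. \tag{2.1}$$

For each angle $\theta$ it acts on the states $|n\rangle$, $n\ge0$, by

$$b|n\rangle=q^{n+1}e^{i\theta}|n\rangle,\qquad \bar a|n\rangle=(1-q^{2n+2})^{1/2}|n+1\rangle. \tag{2.2}$$

We call $n$ the level. The weak closure $\mathcal A$ of the algebra consists of the bounded operator functions $Y(\theta)$. The Woronowicz integral$^{11}$ is

$$h(Y)=\sum_n w_n\langle Y_{nn}\rangle,\qquad w_n=(1-q^2)q^{2n}, \tag{2.3}$$

where $\langle\ \rangle$ denotes the average over $\theta$.

The diagonal operators, which are the functions of $b$ and $\bar b$, form a subalgebra $\mathcal A_0$. Since the $w_n$ are distinct, a unitary $U$ satisfies

$$h(UY\bar U)=h(Y)\quad\text{for all }Y \tag{2.4}$$

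if and only if $U\in\mathcal A_0$.

We shall also use the derivation $\partial_\theta$. It annihilates $a$, sends $b$ to $ib$, and multiplies the representation function $D^j_{mm'}$ by $i(m-m')$.

## 3. The Internal Action and Its Completion.

Let $A_\mu(x)\in\mathcal A$ be anti-Hermitian, and put $\mathcal D_\mu=\partial_\mu+A_\mu$ and $F_{\mu\lambda}=[\mathcal D_\mu,\mathcal D_\lambda]$. With signature $(+,-,-,-)$ the internal Lagrangian of Ref. 1 is

$$\mathcal L_0=-\tfrac14h(\bar F_{\mu\lambda}F^{\mu\lambda}). \tag{3.1}$$

Every positive $Y$ equals $\bar FF$ with $F=i\sqrt Y$. By (2.4), the gauge transformations that preserve (3.1) are therefore exactly those with values in $\mathcal A_0$.

Coleman's argument$^{12}$ against classical lumps still applies. Varying $A$ by a Lie derivative shows, without use of gauge invariance, that

$$T_{\mu\lambda}=\operatorname{Re}h\big(-\bar F_{\mu\alpha}F_\lambda{}^\alpha+\tfrac14\eta_{\mu\lambda}\bar F_{\alpha\beta}F^{\alpha\beta}\big)$$

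is conserved. This tensor is traceless, and its components are bounded by $T^{00}$. Suppose that a smooth solution has finite energy $H>0$ and stays localized, in the sense that $\sup_t\int_{|x|>R}T^{00}\to0$ as $R\to\infty$. Let $\zeta$ be a cutoff equal to 1 on the unit ball. For large $R$,

$$\frac d{dt}\int\zeta(x/R)\,x^kT^{0k}\,d^3x\ \ge\ H-C\int_{|x|>R}T^{00}d^3x\ \ge\ \tfrac12H. \tag{3.2}$$

This is impossible, because the integral on the left is bounded by $CRH$. Hence (3.1) has no solitons.

Now introduce scalars $\Psi_1,\Psi_2$ in $\mathcal A$, and a Hermitian scalar $\chi$ in $\mathcal A_0$ that tends to 1 at spatial infinity. Let $\rho$ be the diagonal part of $\bar\Psi_1\Psi_1+\bar\Psi_2\Psi_2$. The completed Lagrangian is

$$\mathcal L=\mathcal L_0+\tfrac12h\Big[\sum_i\overline{\mathcal D_\mu\Psi_i}\,\mathcal D^\mu\Psi_i+\partial_\mu\chi\,\partial^\mu\chi-b\bar b\,(\partial_\theta\chi)^2-\chi^2\rho-\langle\rho\rangle^2\Big]. \tag{3.3}$$

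It is local in spacetime, Lorentz invariant and quartic. It has the same gauge group as (3.1), and its energy $H$ is a sum of non-negative terms.

Put $\psi_{in}=\Psi_i|n\rangle$, so that the entries of $\rho$ are $\rho_n=|\psi_{1n}|^2+|\psi_{2n}|^2$. The scalar equations are

$$\mathcal D^\mu\mathcal D_\mu\psi_{in}+(\chi_n^2+2\langle\rho_n\rangle)\psi_{in}=0,\qquad \Box\chi_n-q^{2n+2}\partial_\theta^2\chi_n+\rho_n\chi_n=0. \tag{3.4}$$

For each $n$ and $\theta$ there is a conserved charge

$$Q_n(\theta)=\operatorname{Re}\int d^3x\,\big[(\psi_{1n},\mathcal D_0\psi_{2n})-(\psi_{2n},\mathcal D_0\psi_{1n})\big]. \tag{3.5}$$

By a solution we mean a weak solution of finite energy, with $\Psi_i$ square integrable and $\chi_n-1\in L^2_\theta L^6_x$, whose charges are constant and whose energy does not increase. Its distance $\Delta$ from a family $\Sigma$ of stationary solutions with $F=0$ is measured by

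$$\Delta^2=\inf_\Sigma\int d^3x\,h\Big[|\nabla\delta\chi|^2+b\bar b(\partial_\theta\delta\chi)^2+|\nabla\delta\sqrt\rho|^2+\langle\delta\rho\rangle^2+\dot\chi^2+\sum_{\mu<\lambda}\bar F_{\mu\lambda}F_{\mu\lambda}\Big]. \tag{3.6}$$

Here $\delta$ denotes the difference from a member of $\Sigma$.

Finally, for a tame knot type $K$ define

$$B(K)=\inf\ \frac{\ell}{4\pi^2}\int_0^\ell k^2\,du. \tag{3.7}$$

The infimum is over embedded $C^2$ curves of type $K$, with length $\ell$, curvature $k$ and arclength $u$.

**Theorem.** *Let $K$ be any tame knot type. For every sufficiently large $L$ and every level $N\ge N_0(K,L,q)$, the theory (3.3) has a non-empty, translation-invariant family $\Sigma$ of solutions with a common finite energy $M_K$ and with charges*

$$Q_n(\theta)=\varepsilon\,\delta_{nN},\qquad \varepsilon^4=\frac{q^{2N+2}L^3}{4\pi^2\tau}. \tag{3.8}$$

*These solutions have the following properties.*

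*(a) The fields $\rho$ and $\chi$ are independent of time. The density $h(\rho)$ is a $C^1$ function on $\mathbb R^3$. The region where it is at least half its maximum is a solid torus whose core has type $K$.*

*(b) For every $\eta>0$ there is an $\eta'>0$ such that any solution satisfying $\Delta<\eta'$, $H<M_K+\eta'$ and $\langle|Q_N-\varepsilon|\rangle<\eta'$ at $t=0$ satisfies $\Delta<\eta$ for as long afterwards as it exists.*

*(c) If $M_\circ$ is the mass of the unknot with the same $L$ and $N$, then*

$$\lim_{L\to\infty}\ \lim_{N\to\infty}\ q^{-2N-2}\Big(\frac{M_K}{M_\circ}-1\Big)=c_*\,\big(B(K)-1\big). \tag{3.9}$$

The positive numerical constants $\tau$ and $c_*$ are given in (4.3). The perturbations in (b) need have no symmetry, and they may excite all levels and the full non-Abelian connection. The proof occupies Sections 4–7.

## 4. The Reduced Energy.

Norms without subscripts are those of $L^2(\mathbb R^3)$. The space $\dot H^1$ consists of the $L^6$ functions with square integrable gradient.

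We use the following known facts$^{13}$ about the Choquard functional

$$G_0(v)=\tfrac12\|\nabla v\|^2-\tfrac12\int v^2(-\nabla^2)^{-1}v^2,\qquad v\ge0,\quad\|v\|=1. \tag{4.1}$$

Its infimum $g_0$ is negative. The minimizer $v_0$ is unique up to translation. It is smooth, positive, radial and decreasing, and it decays exponentially with its derivatives. Every minimizing sequence converges to $v_0$ in $H^1$ after translations. The strong maximum principle, applied to the differentiated Euler equation, also gives $v_0'(r)<0$ for $r>0$.

Set $\phi_0=(-\nabla^2)^{-1}v_0^2$ and

$$W(|y|)=\int v_0^2(z)\,v_0^2(z-y)\,d^3z. \tag{4.2}$$

The function $W$ is positive and smooth, and decays exponentially with its derivatives. It is positive definite because it is an autocorrelation. It satisfies $W'(r)<0$ for $r>0$ because it is a convolution of strictly decreasing radial functions. Define

$$I=\int_{\mathbb R}W(|t|)dt,\quad I_2=\int_{\mathbb R}t^2W(|t|)dt,\quad \tau=\frac I{2\|\partial_1\phi_0\|^2},\quad c_*=\frac{I_2}{16\tau}. \tag{4.3}$$

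Now rescale the fields of level $N$ as follows:

$$s=\frac{L\theta}{2\pi}\in\mathbb T=\mathbb R/L\mathbb Z,\quad y=\varepsilon x,\quad \rho_N=\varepsilon^4v_s(y)^2,\quad \chi_N=1-\varepsilon^2\phi_s(y), \tag{4.4}$$

with $v_s\ge0$. For one value of $s$ write $m=\|v\|^2$ and

$$P(m)=\frac{(m-1)^2}{2\varepsilon^2m},\qquad V_\phi(v)=\tfrac12\|\nabla v\|^2+\int\big(-\phi+\tfrac12\varepsilon^2\phi^2\big)v^2,$$

$$G_\varepsilon(v,\phi)=P(m)+V_\phi(v)+\tfrac12\|\nabla\phi\|^2,\qquad g_\varepsilon=\inf_{H^1\times\dot H^1}G_\varepsilon. \tag{4.5}$$

With $\sigma(y)=\int v_s(y)^2ds$, define

$$J(v,\phi)=\frac L{\varepsilon^2}\int\big[G_\varepsilon(v_s,\phi_s)-g_\varepsilon\big]ds+\frac\tau2\int\|\partial_s\phi\|^2ds+\tfrac12\|\sigma\|^2-\tfrac34IL. \tag{4.6}$$

Since $A_\mu$ is anti-Hermitian, $\sum_{i,k}|\mathcal D_k\psi_{in}|^2\ge|\nabla\sqrt{\rho_n}|^2$. By the Schwarz inequality, $\sum_i\|\mathcal D_0\psi_{in}\|^2\ge Q_n^2/\int\rho_n$. If $Q_N=\varepsilon$, substitution of (4.4) and (3.8) therefore gives

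$$H\ge H'+w_N\Big[\varepsilon+\varepsilon^3g_\varepsilon+\frac{\varepsilon^5}{L^2}\big(J+\tfrac34IL\big)\Big]. \tag{4.7}$$

Here $H'\ge0$ is the energy carried by $F$, by $\dot\chi_N$ and by the other levels.

Given $(v,\phi)$, equality holds in (4.7) with $H'=0$ for the configuration

$$A_\mu=0,\qquad (\Psi_1,\Psi_2)=\sqrt{\rho_N}\,(\cos\omega t,\ \sin\omega t)\,|N\rangle\langle N|,\qquad \omega=1/m(s), \tag{4.8}$$

with $\chi_n=1$ for $n\ne N$.

We next examine a single lump. One may rewrite (4.5) as

$$G_\varepsilon=\varepsilon^{-2}\Big[\frac1{2m}-1+\tfrac12\|(1-\varepsilon^2\phi)v\|^2\Big]+\tfrac12\|\nabla v\|^2+\tfrac12\|\nabla\phi\|^2.$$

Suppose $G_\varepsilon\le1$ and $\varepsilon\le1$. Then $\|(1-\varepsilon^2\phi)v\|\le2$, and both gradients have norm at most $2/\varepsilon$. By the Sobolev inequality,

$$\|v\|\le2+\varepsilon^2\|\phi\|_6\|v\|_3\le2+C\varepsilon^{1/2}\|v\|^{1/2}.$$

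Thus $m$ is bounded, and $|\int\phi v^2|\le C\|\nabla\phi\|\,\|\nabla v\|^{1/2}$. Returning to (4.5), we find that both gradients are bounded independently of $\varepsilon$ and that $|m-1|\le C\varepsilon$. Moreover,

$$G_\varepsilon\ge G_0(v)+\tfrac12\big\|\nabla\big(\phi-(-\nabla^2)^{-1}v^2\big)\big\|^2,\qquad g_\varepsilon\le G_\varepsilon(v_0,\phi_0)=g_0+O(\varepsilon^2).$$

If $\varepsilon\to0$ and $G_\varepsilon-g_\varepsilon\to0$, then $v/\sqrt m$ is therefore a minimizing sequence for (4.1). Hence $g_\varepsilon\to g_0$, and after translations

$$v\to v_0\ \text{ in }H^1,\qquad \phi\to\phi_0\ \text{ in }\dot H^1. \tag{4.9}$$

## 5. The Loops.

For a loop $\gamma\in H^1(\mathbb T;\mathbb R^3)$ put

$$v^\gamma_s=v_0(\cdot-\gamma(s)),\qquad \phi^\gamma_s=\phi_0(\cdot-\gamma(s)),\qquad \sigma^\gamma=\int(v_s^\gamma)^2ds.$$

On these fields the last three terms of (4.6) become

$$E(\gamma)=\frac I4\int|\gamma'|^2ds+\frac12\iint W(|\gamma(s)-\gamma(t)|)\,ds\,dt-\frac34IL. \tag{5.1}$$

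Since $W$ is bounded, strands can cross at finite cost. We shall show that a long loop of any knot type can have too little energy to pay this cost.

Let $\ell$ be the length of $\gamma$, let $u(s)$ be its arclength, and let $d(s,t)$ be the length of the shorter arc between $s$ and $t$. Since $W$ decreases,

$$D=\iint\big[W(|\gamma(s)-\gamma(t)|)-W(d(s,t))\big]ds\,dt \tag{5.2}$$

has a non-negative integrand.

Assume that $E\le1$ and that $L$ is large. Divide the loop into at most $\ell+1$ arcs of length at most 1. By the Schwarz inequality the double integral in (5.1) is at least $W(1)L^2/(\ell+1)$. Hence $\ell\ge cL$.

The periodic function $W_\ell(u)=\sum_nW(|u+n\ell|)$ has non-negative Fourier coefficients and mean $I/\ell$. Therefore

$$\iint W(d)\,ds\,dt\ \ge\iint W_\ell(u(s)-u(t))\,ds\,dt-CL^2e^{-cL}\ \ge\ \frac{IL^2}\ell-CL^2e^{-cL}.$$

Using $\int|\gamma'|^2=\int(|\gamma'|-1)^2+2\ell-L$, we obtain

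$$E\ge\frac I4\int(|\gamma'|-1)^2ds+\frac I{2\ell}(\ell-L)^2+\frac12D-CL^2e^{-cL}. \tag{5.3}$$

Consider any sequence of loops with $L\to\infty$ and $\limsup E\le0$. By (5.3), both $D$ and $\int(|\gamma'|-1)^2$ tend to zero. In particular a parameter interval of length $t$ has arclength $t+o(1)\sqrt t$. Two consequences follow, for arbitrary choices of points along the sequence.

(i) A subsequence of $\gamma(s+t)-\gamma(s)$ converges to $te$, locally uniformly in $t$, for some unit vector $e$. Indeed these functions are equicontinuous. Since $D\to0$ and $W$ is strictly decreasing, any limit is an isometric embedding of the line.

(ii) If the distance from $s$ to $t$ in $\mathbb T$ tends to infinity, so does $|\gamma(s)-\gamma(t)|$. Otherwise a unit square about $(s,t)$ would contribute a fixed positive amount to $D$.

Let $\tilde\gamma$ be the convolution of $\gamma$ with a fixed smooth probability density of compact support. By (i) and (ii), in a ball of any fixed radius about any of its points, $\tilde\gamma$ is eventually a single arc that approaches a straight segment smoothly. Hence $\tilde\gamma$ is eventually embedded, and so is its normal tube of any fixed radius.

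By (ii), the set of $s$ for which $\gamma(s)$ lies in a given unit ball has uniformly bounded measure. The part of the loop farther than $R$ from $y$ thus contributes at most $Ce^{-cR}$ to $\sigma^\gamma(y)$ and to its gradient. If $r$ denotes the distance to $\tilde\gamma$, it follows that

$$\sigma^\gamma-f(r)\to0\ \text{ uniformly on }\mathbb R^3,\qquad f(r)=\int_{\mathbb R}v_0^2\big(\sqrt{r^2+t^2}\big)dt. \tag{5.4}$$

Define $r_0$ by $f(r_0)=f(0)/2$. For the same reason $\partial_r\sigma^\gamma\to f'(r)<0$ uniformly on $r_0/2\le r\le2r_0$. The half-maximum region therefore lies in the tube $r<2r_0$, and its boundary cuts each normal ray once, transversally. This remains true if a function tending to zero in $C^1$ is added to $\sigma^\gamma$.

The sequence was arbitrary. There are consequently constants $\eta_0>0$ and $L_0$ with the following property.

**(5.5)** *If $L\ge L_0$ and $E(\gamma)\le\eta_0$, then $\tilde\gamma$ is embedded. If also $\|\sigma-\sigma^\gamma\|_{C^1}\le\eta_0$, the half-maximum region of $\sigma$ is a solid torus with core $\tilde\gamma$.*

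Now let $\Gamma$ be a smooth embedded curve of type $K$, with unit length and unit speed, and take $\gamma(s)=L\Gamma(s/L)$. For $|t|\le L/2$ its chords satisfy

$$c|t|\le|\gamma(s+t)-\gamma(s)|=|t|-\frac{|t|^3k(s/L)^2}{24L^2}+O(t^4/L^3).$$

For this loop $E=D/2$ up to an exponentially small term. By dominated convergence and $\int|t|^3|W'(|t|)|dt=3I_2$,

$$L\,E(\gamma)\to\frac{I_2}{16}\int_0^1k^2\,du. \tag{5.6}$$

Thus for large $L$ we have $E(\gamma)<\eta_0$, and $\tilde\gamma$ has type $K$. Fix such an $L\ge L_0$.

The functional $E$ is lower semicontinuous under uniform convergence, and the set $\{E\le\eta_0\}$ is compact modulo translations. Uniform convergence of $\gamma$ implies $C^1$ convergence of $\tilde\gamma$. By (5.5) the knot type of $\tilde\gamma$ is therefore locally constant on this set. Hence $E$ attains a minimum $e_K<\eta_0$ on the part of type $K$. The minimizers form a set $\mathcal C$ that is compact modulo translations.

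By compactness there is an $r_1>0$ such that $\tilde\gamma$ is embedded and of type $K$ whenever $\gamma$ is within uniform distance $r_1$ of $\mathcal C$. Therefore

$$\operatorname{dist}(\gamma,\mathcal C)\le r_1\ \text{ and }\ E(\gamma)\le e_K\quad\Longrightarrow\quad\gamma\in\mathcal C. \tag{5.7}$$

## 6. The Solitons.

In this section $K$ and $L$ are fixed, so that $N\to\infty$ means $\varepsilon\to0$. Constants may depend on $K$ and $L$ but not on $\varepsilon$.

Let $X=L^2+L^6$, with its usual norm. Separating $\phi$ into its average over $s$ and the remainder, we have

$$\sup_s\|\phi_s\|_X^2\le C\int\big(\|\nabla\phi\|^2+\|\partial_s\phi\|^2\big)ds,\qquad \|\phi_s-\phi_t\|^2\le|s-t|\int\|\partial_s\phi\|^2ds. \tag{6.1}$$

Define

$$d_{\mathcal C}(\phi)=\inf_{\gamma\in\mathcal C}\sup_s\|\phi_s-\phi^\gamma_s\|_X,\qquad \mathcal U=\{(v,\phi):d_{\mathcal C}(\phi)\le\delta\},\qquad j_\varepsilon=\inf_{\mathcal U}J. \tag{6.2}$$

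The function $\|\phi_0(\cdot-y)-\phi_0\|_X$ is continuous and is bounded away from zero for $|y|\ge r_1$. Choose $\delta>0$ so that it exceeds $2\delta$ there.

We also need three estimates for $V$. The Hölder, Sobolev and Young inequalities give

$$\int|\phi|v^2\le\tfrac14\|\nabla v\|^2+C\big(\|\phi\|_X^4+\|\phi\|_X^{4/3}\big)\|v\|^2.$$

Put $4\alpha=\frac12\|\nabla\phi_0\|^2-g_0>0$. At $\varepsilon=0$ one has $V_{\phi_0}(v_0)=-4\alpha$. Hence, if $\delta$ and $\varepsilon$ are small and $\sup_s\|\phi_s-\phi_s^\gamma\|_X\le2\delta$ with $\gamma\in\mathcal C$, then

$$V_{\phi_s}(v_s^\gamma)\le-3\alpha, \tag{6.3a}$$

$$V_{\phi_s}(v)\ge\tfrac14\|\nabla v\|^2-C\|v\|^2\quad\text{for all }v, \tag{6.3b}$$

$$V_{\phi_s}(v)\ge-\alpha\|v\|^2\quad\text{if }v=0\text{ on a large fixed ball containing }\gamma. \tag{6.3c}$$

For (6.3c) the ball is chosen so that $\phi_s$ has $X$-norm at most $3\delta$ outside it. From now on $\delta$ is fixed.

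**The barrier.** Take a single lump with $G_\varepsilon-g_\varepsilon\le\varepsilon^3$, centered as in (4.9), and translate it along a loop $\gamma\in\mathcal C$. For small $\varepsilon$ the resulting field lies in $\mathcal U$, and $J\to E(\gamma)$. Thus $\limsup j_\varepsilon\le e_K$.

Conversely, consider a sequence in $\mathcal U$ with $\varepsilon\to0$ and $\limsup J\le e_K$. After translating and passing to a subsequence, there is one $\gamma_*\in\mathcal C$ with $\sup_s\|\phi_s-\phi_s^{\gamma_*}\|_X\le\delta+o(1)$. By (4.6) we may also assume that $G_\varepsilon-g_\varepsilon\to0$ for almost every $s$. For each such $s$, (4.9) and the choice of $\delta$ show that $(v_s,\phi_s)$ approaches the translates of $(v_0,\phi_0)$ centered within $r_1$ of $\gamma_*(s)$.

The maps $s\mapsto\phi_s\in X$ are equicontinuous by (6.1). By the Arzelà–Ascoli theorem a subsequence converges uniformly to $\phi^\gamma$, where $\gamma$ is continuous and $|\gamma-\gamma_*|\le r_1$. Then also $v_s\to v_s^\gamma$ in $H^1$ for almost every $s$.

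The bound on $\partial_s\phi$ passes to the limit. Since $\|\phi_0(\cdot-y)-\phi_0\|\sim|y|\,\|\partial_1\phi_0\|$ as $y\to0$, the loop $\gamma$ lies in $H^1$. Weak lower semicontinuity and Fatou's lemma now give $E(\gamma)\le\liminf J\le e_K$. By (5.7), $\gamma\in\mathcal C$.

Equality must then hold in the limit of each term, so $\|\sigma\|\to\|\sigma^\gamma\|$. Fatou's lemma also gives $\liminf\int\sigma\sigma^\gamma\ge\|\sigma^\gamma\|^2$. Along the subsequence, therefore,

$$J\to e_K,\qquad d_{\mathcal C}(\phi)\to0,\qquad\|\sigma-\sigma^\gamma\|\to0. \tag{6.4}$$

It follows that $j_\varepsilon\to e_K$. It also follows, by contradiction, that there is an $\eta_1>0$ such that for all small $\varepsilon$

$$(v,\phi)\in\mathcal U\ \text{ and }\ J\le j_\varepsilon+\eta_1\quad\Longrightarrow\quad d_{\mathcal C}(\phi)\le\delta/2. \tag{6.5}$$

**Existence.** Fix a small $\varepsilon$, and let $(v^k,\phi^k)$ be a minimizing sequence in $\mathcal U$. After translating and passing to a subsequence, (6.3) holds with one $\gamma$ for all $k$. The definition of $\mathcal U$ does not restrict $v$, so we may modify $v^k$ freely.

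First we exclude concentration in $s$. By (6.3b), for small $\varepsilon$,

$$P+V\ge\tfrac14\|v\|_{H^1}^2-C.$$

Let $S$ be the set of $s$ where $P+V>1$, and replace $v^k_s$ by $v_s^\gamma$ on $S$. The new value of $P+V$ there is negative, while $\frac12\|\sigma\|^2$ increases by at most $C|S|$. Thus $J$ falls by at least $(L\varepsilon^{-2}-C)\int_S(P+V)ds$. This quantity must tend to zero, so the replacement changes $v^k$ by $o(1)$ in $L^2(\mathbb T;H^1)$. We may therefore assume that for almost every $s$

$$P+V\le1,\qquad \|v^k_s\|_{H^1}\le C,\qquad |m^k(s)-1|\le C\varepsilon. \tag{6.6}$$

The same argument shows that every minimizer satisfies (6.6).

Next we exclude escape to spatial infinity. Choose cutoffs with $\zeta_0^2+\zeta_1^2=1$ and gradients $O(1/R)$, such that $\zeta_0=1$ for $|y|\le R$ and $\zeta_0=0$ for $|y|\ge2R$. Then

$$V(\zeta_0v)+V(\zeta_1v)\le V(v)+CR^{-2}.$$

Put $\mu(s)=\|\zeta_1v^k_s\|^2$, and return this outer mass to the lump by the replacement

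$$v^k_s\ \to\ \big[(\zeta_0v^k_s)^2+\mu(s)(v_s^\gamma)^2\big]^{1/2}.$$

The mass $m$ is unchanged. Since $|\nabla\sqrt{f_1^2+f_2^2}|^2\le|\nabla f_1|^2+|\nabla f_2|^2$, estimates (6.3a) and (6.3c) show that $V$ falls by at least $2\alpha\mu-CR^{-2}$ for large $R$. The term $\frac12\|\sigma\|^2$ rises by at most $C\int\mu\,ds$. As $J$ cannot fall below $j_\varepsilon$, for small $\varepsilon$ we obtain

$$\limsup_k\int\mu(s)\,ds\le CR^{-2}. \tag{6.7}$$

By (6.6) and (6.7), a subsequence of $(v^k)^2$ converges weakly in both $L^1$ and $L^3$ of $\mathbb T\times\mathbb R^3$. Call the limit $v^2$. Then $m^k\rightharpoonup m$ and $\sigma^k\rightharpoonup\sigma$. By Rellich's theorem we may assume that $\phi^k\to\phi$ locally in $L^2$, with weak convergence of the derivatives. The norm of $X$ is lower semicontinuous under local convergence and $\mathcal C$ is compact modulo translations, so $d_{\mathcal C}(\phi)\le\delta$.

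The terms $P(m)$, $\|\nabla v\|^2$ and $\|\sigma\|^2$ are convex in $v^2$ and weakly lower semicontinuous. The derivative terms in $\phi$ are weakly lower semicontinuous as well. The remaining term is the integral of

$$\frac1{2\varepsilon^2}\big[(1-\varepsilon^2\phi)^2v^2-v^2\big].$$

Its second part converges. Its first part is lower semicontinuous, as one sees by truncating $(1-\varepsilon^2\phi)^2$ and restricting to bounded sets. Hence $(v,\phi)$ is a minimizer, and every term converges separately. In particular

$$\nabla\phi^k\to\nabla\phi,\quad\partial_s\phi^k\to\partial_s\phi,\quad\sigma^k\to\sigma,\quad m^k\to m\quad\text{in }L^2. \tag{6.8}$$

The last statement uses the strict convexity of $P$.

**The field equations.** By (6.5) every minimizer is interior to $\mathcal U$. It therefore satisfies

$$-\nabla^2\phi-\varepsilon^2\tau L^{-1}\partial_s^2\phi=(1-\varepsilon^2\phi)v^2, \tag{6.9}$$

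$$\mathcal H_sv_s=0,\qquad \mathcal H_s=-\nabla^2+2P'(m)-2\phi_s+\varepsilon^2\phi_s^2+2\varepsilon^2L^{-1}\sigma. \tag{6.10}$$

The condition $v\ge0$ is no constraint here, because $J$ is unchanged by $v\to|v|$.

Since $2P'(m)=\varepsilon^{-2}(1-\omega^2)$, these are exactly the equations (3.4) for the configuration (4.8). The equation for $A_\mu$ also holds. Indeed $F=0$, and the first variation of the matter action is a real multiple of $\operatorname{Re}(\delta A_\mu)_{NN}$, which vanishes.

Let $\Sigma$ be the family of solutions (4.8) obtained from all the minimizers. Their charges are (3.8), and their energy is

$$M_K=w_N\Big[\varepsilon+\varepsilon^3g_\varepsilon+\frac{\varepsilon^5}{L^2}\big(j_\varepsilon+\tfrac34IL\big)\Big]. \tag{6.11}$$

**The knot type.** Testing (6.9) with $\min(\phi,0)$ and with $\max(\phi-\varepsilon^{-2},0)$ gives $0\le\phi\le\varepsilon^{-2}$. The source in (6.9) thus lies between $0$ and $v^2$. By (6.6), $v_s^2$ is uniformly bounded in $L^1\cap L^3$. Invert (6.9) by the heat semigroup, whose factor in $s$ is an average. Then

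$$\|\phi\|_\infty\le\int_0^\infty\sup_s\|e^{t\nabla^2}v_s^2\|_\infty\,dt\le C\int_0^\infty\min(t^{-1/2},t^{-3/2})\,dt\le C. \tag{6.12}$$

Multiplying (6.10) by $v_s$ and integrating shows that $P'(m)$ is uniformly bounded. Since $\sigma$ is bounded in $L^3$, (6.10) bounds $v_s$ in $H^2$ and hence in $L^\infty$. Then $\sigma$ and $\nabla^2v_s$ are bounded as well. Therefore $v_s$ and $\sigma$ are bounded in $C^{1,1/2}(\mathbb R^3)$, uniformly in $s$ and $\varepsilon$.

For minimizers, the $L^2$ convergence of $\sigma$ in (6.4) thus improves to $C^1$ convergence. For small $\varepsilon$, (5.5) applies to every minimizer. Since

$$h(\rho)(x)=w_N\varepsilon^4L^{-1}\sigma(\varepsilon x),$$

this proves (a).

**Convergence of the amplitudes.** For the stability argument we must add $v^k$ to the list (6.8). The non-negative solution $v_s$ of (6.10) is the ground state of $\mathcal H_s$. Thus $\mathcal H_s\ge0$ and its kernel is one-dimensional. Testing with $v_s^\gamma$ and using (6.3a) gives

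$$2P'(m)\ge6\alpha-C\varepsilon^2>0.$$

The essential spectrum of $\mathcal H_s$ begins at $2P'(m)$, so the zero eigenvalue is isolated.

The potential in $\mathcal H_s$ is bounded, $(v^k)^2\rightharpoonup v^2$ in $L^1$, and the gradient energies converge. Hence

$$\int(v_s^k,\mathcal H_sv_s^k)\,ds\to\int(v_s,\mathcal H_sv_s)\,ds=0.$$

Along a subsequence, the part of $v^k_s$ orthogonal to $v_s$ therefore tends to zero for almost every $s$. Since $v_s^k\ge0$ and $m^k\to m$, we get $v_s^k\to v_s$ in $L^2$. Dominated convergence and the convergence of the gradient energies then give

$$v^k\to v\quad\text{in }L^2(\mathbb T;H^1). \tag{6.13}$$

## 7. Stability and Fine Structure.

To prove (b), fix $\varepsilon$ and consider solutions satisfying its hypotheses with $\eta'\to0$. The set

$$S=\{s:|Q_N/\varepsilon-1|>\sqrt{\eta'}\}$$

is independent of time and has measure $O(\sqrt{\eta'})$. At any time at which $d_{\mathcal C}(\phi)\le\delta$, choose $\gamma$ as in (6.3). Let $\hat v$ equal $v$ off $S$ and $v^\gamma$ on $S$.

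Off $S$, the kinetic energy is at least $(1-\sqrt{\eta'})^2$ times the value used in (4.7). On $S$, the gradient energy of $\psi_{iN}$ and the term $\chi_N^2\rho_N$ together are at least a fixed multiple of

$$V+\frac m{2\varepsilon^2}\ge\tfrac14\|v_s\|_{H^1}^2,$$

by (6.3b). The replacement fields contribute only $O(|S|)$ to the energy. The derivation of (4.7) therefore gives

$$J(\hat v,\phi)+c\Big(H'+\int_S\|v_s\|_{H^1}^2ds\Big)\le j_\varepsilon+o(1), \tag{7.1}$$

uniformly over such times, with $c>0$. By (6.5), $d_{\mathcal C}(\phi)\le\delta$ then implies $d_{\mathcal C}(\phi)\le\delta/2$.

Initially $d_{\mathcal C}(\phi)<\delta$, by (6.1) and (6.5). The energy bounds $\partial_t\phi$ and $\partial_s\phi$ in $L^2(\mathbb T\times\mathbb R^3)$. The Sobolev inequality in $s$ then gives

$$\sup_s\|\phi_s(t)-\phi_s(t')\|^2\le C|t-t'|\qquad\text{for }|t-t'|\le1.$$

So $d_{\mathcal C}$ is continuous in time, and the solution never leaves $\mathcal U$.

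At arbitrarily chosen times, (7.1) now shows that $H'\to0$, that $v-\hat v\to0$ in $L^2(\mathbb T;H^1)$, and that $(\hat v,\phi)$ is a minimizing sequence. By (6.8) and (6.13), a subsequence converges after translations to a minimizer. The remaining terms of (3.6) are bounded by $2H'$. Hence $\Delta\to0$, which proves (b).

To prove (c), note first that (6.11), (3.8) and $j_\varepsilon\to e_K$ give

$$\lim_{N\to\infty}q^{-2N-2}\Big(\frac{M_K}{M_\circ}-1\Big)=\frac{L(e_K-e_\circ)}{4\pi^2\tau}. \tag{7.2}$$

For the unknot $B=1$, by Fenchel's theorem and the Schwarz inequality. It therefore suffices to show that

$$\lim_{L\to\infty}Le_K=\frac{I_2}{16}\,4\pi^2B(K). \tag{7.3}$$

The upper bound is (5.6). For the lower bound take $\gamma\in\mathcal C$ and let $L\to\infty$. By (5.7), $\gamma$ is a local minimizer of $E$, so

$$\tfrac12I\gamma''(s)=\int\nabla W(\gamma(s)-\gamma(t))\,dt,$$

where $W$ is regarded as a function on $\mathbb R^3$. The right side is bounded uniformly in $L$, by the estimate preceding (5.4). The convergence in (i) thus holds locally in $C^1$. In particular $|\gamma'|\to1$ uniformly and $\ell/L\to1$.

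Let $\xi(u)$ be the same loop parametrized by arclength. For fixed $t>0$ define

$$\xi_t(u)=\frac6{t^3}\int_0^tz(t-z)\,\xi(u+z)\,dz,\qquad p=\frac{\xi(u+t)-\xi(u)}t.$$

Then

$$\xi_t''(u)=\frac{12}{t^3}\int_0^t\Big(z-\frac t2\Big)\big(\xi'(u+z)-p\big)dz.$$

By the Schwarz inequality,

$$t^2-|\xi(u+t)-\xi(u)|^2=t\int_0^t|\xi'(u+z)-p|^2dz\ \ge\ \frac{t^4}{12}|\xi_t''(u)|^2. \tag{7.4}$$

The linear homotopies from $\xi_t$ to $\xi$ and from $\gamma$ to $\tilde\gamma$ move points by bounded amounts. They consist of curves that are locally $C^1$-close to straight lines of unit speed. By (ii) they are isotopies for large $L$, so $\xi_t$ has type $K$. Its speed tends uniformly to 1, and hence

$$\liminf_{L\to\infty}\ L\int|\xi_t''|^2du\ge4\pi^2B(K). \tag{7.5}$$

Also, uniformly in $u$,

$$W(|\xi(u+t)-\xi(u)|)-W(t)=(1+o(1))\frac{|W'(t)|}{2t}\big(t^2-|\xi(u+t)-\xi(u)|^2\big).$$

Change to arclength variables in (5.2) and apply Fatou's lemma in $t$. By (7.4) and (7.5),

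$$\liminf_{L\to\infty}LD\ge4\pi^2B(K)\int_{\mathbb R}\frac{|t|^3|W'(|t|)|}{24}dt=\frac{I_2}8\,4\pi^2B(K).$$

Together with (5.3) this gives (7.3), and the proof of the theorem is complete.

## 8. A Renormalizable Truncation.

Replace the circle by $\nu$ equally spaced points, keep one level, take the fields real and omit the connection. One obtains

$$\mathcal L_\nu=\frac1{2\nu}\sum_{l\in\mathbb Z_\nu}\Big[(\partial\psi_{1l})^2+(\partial\psi_{2l})^2+(\partial\chi_l)^2-\frac{q^{2N+2}\nu^2}{4\pi^2}(\chi_{l+1}-\chi_l)^2-\chi_l^2\rho_l\Big]-\frac12\Big(\frac1\nu\sum_l\rho_l\Big)^2, \tag{8.1}$$

where $\rho_l=\psi_{1l}^2+\psi_{2l}^2$. This is a theory of $3\nu$ real scalars with a non-negative quartic potential, and it is renormalizable by power counting.

*Given finitely many knot types, one may choose $L$, and then $N$ and $\nu$, so that (a) and (b) hold in (8.1) for all of them.*

To see this, regard the fields as step functions of $s$ and read $\partial_s$ as the difference quotient. In (6.2), (6.3) and the trial fields, sample $\gamma$ at the $\nu$ points. Now repeat Section 6 and the proof of (b), with $\varepsilon\to0$ and $\nu\to\infty$ at any relative rate. Only four points change.

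1. In the upper bound for $j_\varepsilon$, the difference quotient of the sampled field is bounded in $L^2$ by the $s$-derivative of the unsampled field. Each lump is still an exact translate, so no error is multiplied by $\varepsilon^{-2}$.
2. In (6.1), $|s-t|$ becomes $|s-t|+L/\nu$. This suffices for the Arzelà–Ascoli argument, and the difference quotients converge weakly to the derivative of the limit.
3. At fixed $\varepsilon$ and $\nu$, Rellich's theorem is applied in $y$ to each of the $\nu$ components.
4. The discrete heat semigroup is again an average, so (6.12) holds uniformly in $\nu$.

For (8.1) the Cauchy problem is globally well posed in the energy space. Indeed the quadratic and cubic terms of the field equations are locally Lipschitz maps into $L^2$, by the Sobolev inequality, and the conserved positive energy prevents blow-up. The stability in (b) then holds for all time.

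## 9. Interpretation of the Completed Theory.

The internal algebra enters in two ways. The phase of the eigenvalue of $b$ is the parameter along the loop. The geometric progression of the eigenvalues of $b\bar b$ makes $\varepsilon$ arbitrarily small at fixed $L$. Every knot thus appears at all sufficiently high levels of the single theory (3.3).

Equation (3.9) gives a fine structure governed by a knot invariant. Milnor's bound on total curvature and the collapse of a closed braid onto a circle give the known inequalities$^{14}$

$$\operatorname{bridge}(K)^2\le B(K)\le\operatorname{braid}(K)^2. \tag{9.1}$$

For the $(p,p')$ torus knot both indices equal $\min(p,p')$. In the limit (3.9), therefore,

$$\frac{M_K}{M_\circ}=1+c_*\,q^{2N+2}\big[\min(p,p')^2-1+o(1)\big]. \tag{9.2}$$

For the trefoil the bracket tends to 3.

The added terms in (3.3) are one possible choice. They respect the gauge group of (3.1), but we do not claim covariance under the quantum group itself. The knots are carried by the scalar density, and the connection vanishes on them. Their stability is classical and local. For the full theory (3.3) it is an a priori statement, since we have not treated that Cauchy problem. The further identification of knot labels with isotopic spin and hypercharge, suggested in Ref. 1, is not addressed here.
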